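\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf\LARGE Radiative Gauginos with Heavy Scalars}\\[.05in]
{\bf\LARGE Masses, Inequalities and Limits}\\[.25in]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} In the supersymmetric standard model without dimension-3 SUSY breaking, gaugino masses are finite and calculable. I obtain the two-loop Yukawa and three-loop electroweak contributions to the gluino mass, for heavy squarks with arbitrary masses and flavor mixing. Both are governed by one kernel, whose spectral density changes sign exactly once. It follows that the gluino to wino mass ratio is real and negative at this order, and that it lies between two explicit bounds. The upper bound on the Yukawa term is optimal. In a stable vacuum the top contribution is less than $12.1\,g_3^2h_t^2M/(16\pi^2)^2$, where $M$ is the largest stop or Higgs mass. At leading order a 2 TeV gluino is then possible, but requires $M\gtrsim6\times10^6$ GeV.

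\bigskip

The soft terms of the minimal supersymmetric standard model (MSSM) are of two kinds. Scalar masses and the Higgs mixing $b$ multiply operators of dimension 2. Gaugino masses and $A$ terms multiply operators of dimension 3. Farrar \cite{farrar} proposed that only the first kind is present, so that gauginos get their masses from loops \cite{oneloop}. She took a higgsino mass $\mu\lesssim100$ GeV and scalar masses of $100-300$ GeV, and found a one-loop gluino mass of $100-600$ MeV. That region has since been closed: LEP event shapes exclude gluinos below 51 GeV \cite{ks}. The proposal itself does not fix the scale, however. If $\mu$ and the scalar masses are raised together, the one-loop gluino mass falls while higher-loop terms grow. Those terms decide whether the proposal survives.

Farrar and Masiero \cite{fm} identified the two-loop graph proportional to $b$ and estimated it by power counting. They found the gluino to be generically lighter than the neutralinos, but left open the case in which this graph dominates. The graph is also contained implicitly in Martin's two-loop fermion self-energies for a general theory \cite{martin2}, and Yamada \cite{yamada} gave numerical examples of the Yukawa corrections for a gluino with a tree-level mass. Related two- and three-loop gaugino masses occur in messenger models \cite{mess,kmt}. The three-loop term was found there by analytic continuation into superspace \cite{aglr}, to first order in SUSY breaking and without squark masses in the loops. That approximation fails here, since the squarks are heavy and $b$ is large enough to make one Higgs doublet nearly massless.

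This Letter goes beyond those results in three ways:
\begin{enumerate}
\item It gives the leading Yukawa term and the leading pure gauge term of the gluino mass in explicit form, exactly in $b$ and for arbitrary squark mass matrices.
\item It proves two-sided inequalities for both terms, which fix the phase of the gluino mass and bound its ratio to the wino and bino masses.
\item It bounds the gluino mass in any stable vacuum, and so turns the LHC gluino limit into a limit on the scalar masses.
\end{enumerate}

I take $\mu$, the squarks and the heavy Higgs doublet to be far above $m_Z$, and work with unbroken $SU(2)\times U(1)$. With a dot denoting the antisymmetric product of doublets,
\begin{equation}
\begin{split}
W&=\mu\,H_d\!\cdot\!H_u+Y^U_{ij}\,(Q_i\!\cdot\!H_u)\,U_j+Y^D_{ij}\,(H_d\!\cdot\!Q_i)\,D_j ,\\
V_{\rm soft}&=\phi^\dagger m^2\phi-(b\,H_d\!\cdot\!H_u+{\rm h.c.}),\qquad b>0 .
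\end{split}
\end{equation}
The squark mass matrices are diagonalized by rotating whole superfields. All flavor structure then resides in $Y^{U,D}$, and the squark in the multiplet $\Phi$ has mass-squared $x_\Phi$. The light Higgs doublet is massless to the accuracy needed. I write
\begin{equation}
z=m_A^2,\qquad u=|\mu|^2,\qquad b=z\sin\beta\cos\beta .
\end{equation}
At Euclidean momentum $q$, with $w=q^2$, the $H_d^\dagger H_u^\dagger$ propagator is $b/[w(w+z)]$ for each of the two doublet components. The gauge couplings are $g_{1,2,3}$, with $g_1=g'$. The MSSM top coupling is $Y_t$, and the standard model one is $h_t=Y_t\sin\beta$. I abbreviate $\int_k=\int d^4k/(2\pi)^4$ and
\begin{equation}
\ell(x,y)=\int_0^\infty\frac{dw}{(w+x)(w+y)}=\frac{\ln(x/y)}{x-y}.
\end{equation}
The reciprocal of $\ell$ is the logarithmic mean, which lies between the geometric and arithmetic means.

Very few graphs can contribute. Give the Higgs superfields $R$-charge 1 and the matter superfields $R$-charge $1/2$. Only $b$ breaks this symmetry in perturbation theory, so every gaugino mass $M_a$ contains a factor of $b$. Since $b$ has dimension 2, there is no counterterm for $M_a$ at any order. A two-loop graph for $M_3$ must contain an $H_d^\dagger H_u^\dagger$ propagator. Cutting it leaves a quark-squark loop with these two Higgs legs. The quark line needs a chirality flip, so one leg is attached to it by a Yukawa vertex. The other must then come from the $F$-term vertex $Y^U\mu^*H_d^\dagger\tilde Q\tilde U$ or $Y^D\mu^*H_u^\dagger\tilde Q\tilde D$ on the squark line. There is thus one graph for each entry of $Y^U$ and $Y^D$.

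If the Yukawa couplings are switched off, the Higgs fields reach colored fields only through the electroweak vector multiplets. The first contribution has three loops and is of order $g_3^2g_a^4$, $a=1,2$. In it the Higgs loop is an insertion in a vector multiplet line. The only such insertion that carries $R$-charge is the wino or bino mass, so there is one graph for each squark and each $a$. I omit the three-loop graphs containing Yukawa couplings, which are radiative corrections to the two-loop term.

To evaluate these graphs, take the Euclidean Lagrangian to contain
\[
\tfrac12M_a\lambda\lambda+\sqrt2g_a\lambda^A\phi^\dagger T^A\psi+\tfrac12W_{IJ}\psi_I\psi_J+{\rm h.c.}
\]
The external gaugino supplies a source $\eta=\sqrt2g_a\lambda^A\phi^\dagger T^A$ for $\psi$. For a fermion pair of mass $m$, completing the square gives $-\eta_1\eta_2\,m^*/(k^2+|m|^2)$. For a vertex between two massless lines carrying incoming momenta $k_1,k_2$, the corresponding rule is
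\begin{equation}
\bar\psi_1\bar\psi_2\ \longrightarrow\ \eta_1\eta_2\,\frac{k_1\cdot k_2}{k_1^2k_2^2}.
\label{rule}
\end{equation}
A term $\sigma^{\mu\nu}k_{1\mu}k_{2\nu}$ has been dropped, since it vanishes on integration.

For the higgsinos, the two sources are in conjugate representations, so $\eta_1\eta_2$ carries a minus sign. The group trace is $1/2$ for both $SU(2)$ and hypercharge. Closing the Higgs line gives the momentum-dependent masses
\begin{equation}
M_a(w)=\frac{2g_a^2\mu^*b}{16\pi^2}\,\chi(w),\qquad
\chi(w)=\int_p\frac{16\pi^2}{[(p+q)^2+u]\,p^2\,(p^2+z)}>0
\label{wino}
\end{equation}
for $a=1,2$. Since $\chi(0)=\ell(u,z)$, this contains the known one-loop wino and bino masses \cite{amsb}.

In the Yukawa graph, apply (\ref{rule}) to the vertex $Y^*H_u^\dagger\bar Q\bar U$, with $k_1=k$ and $k_2=-l$. The Higgs line carries $q=k-l$. For squarks of mass-squared $x$ and $y$, the factors are $-Y^*k\cdot l/(k^2l^2)$ from the quark line, $-g_3^2\lambda\lambda$ from the sources and color trace, $-Y\mu^*/[(k^2+x)(l^2+y)]$ from the squark line, and $2b/[w(w+z)]$ from the Higgs line. Their product, integrated over $k$ and $q$, is $\frac12M_3\lambda\lambda$. The $k$ integral defines the kernel
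\begin{equation}
\Pi_{xy}(w)=16\pi^2\int_k\frac{k\cdot l}{k^2l^2(k^2+x)(l^2+y)},\qquad l=k-q .
\label{kernel}
\end{equation}
The down-type graph follows by interchanging the two Higgs doublets.

In the electroweak graph, gaugino exchange produces the vertex $-g_a^2[M_a(w)/w]\,(\bar\psi t\phi)(\bar\psi t\phi)$, where $t$ are the electroweak generators. Applying (\ref{rule}) gives
\[
-2g_3^2g_a^2\,\frac{M_a(w)}{w}\,\lambda^A\lambda^B(\phi^\dagger T^At\phi)(\phi^\dagger T^Bt\phi)\,\frac{k_1\cdot k_2}{k_1^2k_2^2}.
\]
Only the crossed contraction of the squarks has a nonzero color trace. It has $q=k_1-k_2$, so the same kernel appears, now with $y=x$. The group factor is $T_\Phi C_{\Phi a}$. For $\Phi=Q,U,D$ the color indices are $T_\Phi=1,\frac12,\frac12$, and the Casimirs are $C_{\Phi2}=\frac34,0,0$ and $C_{\Phi1}=\frac1{36},\frac49,\frac19$. Using $16\pi^2\int_q=\int w\,dw$, the gluino mass at the scale of the heavy particles is
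\begin{equation}
M_3=-\frac{4g_3^2\mu^*b}{(16\pi^2)^2}\bigg\{\sum_{f=U,D}\sum_{i,j}|Y^f_{ij}|^2F(x_{Q_i},x_{f_j})
+\sum_{\Phi,a}\frac{T_\Phi C_{\Phi a}g_a^4}{8\pi^2}K(x_\Phi)\bigg\},
\label{main}
\end{equation}
where
\begin{equation}
F(x,y)=\int_0^\infty\!dw\,\frac{\Pi_{xy}(w)}{w+z},\qquad
K(x)=\int_0^\infty\!dw\,\Pi_{xx}(w)\,\chi(w).
\label{FK}
\end{equation}

Some properties of the kernel are easiest to see in position space. The Fourier transform of $1/[k^2(k^2+x)]=\int_0^1d\xi\,(k^2+\xi x)^{-2}$ is $\int_0^1d\xi\,K_0(\sqrt{\xi x}\,r)/8\pi^2$, where $K_n$ are Bessel functions. Its radial derivative is $-\varphi(\sqrt x\,r)/(8\pi^2r)$, with
\[
\varphi(\tau)=\int_0^1d\xi\,\sqrt\xi\,\tau\,K_1(\sqrt\xi\,\tau).
\]
This function is positive and decreases from $\varphi(0)=1$. The kernel $\Pi_{xy}$ is the transform of $\varphi(\sqrt x\,r)\varphi(\sqrt y\,r)/(4\pi^2r^2)$, and hence
\begin{equation}
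zF(x,y)=2\int_0^\infty\frac{dr}{r}\,\varphi(\sqrt x\,r)\,\varphi(\sqrt y\,r)\,\big[1-\sqrt z\,r\,K_1(\sqrt z\,r)\big].
\label{pos}
\end{equation}
So $zF$ decreases with $x$ and $y$ and increases with $z$. Setting $y=0$ we also read off
\begin{equation}
\Pi_{x0}(w)=\int_0^1\frac{d\xi}{w+\xi x},\qquad F(x,0)=\int_0^1d\xi\,\ell(\xi x,z).
\label{yzero}
\end{equation}
In particular $\Pi_{00}=1/w$. Scaling and dominated convergence in (\ref{kernel}) then give $w\Pi_{xy}(w)\to1$ as $w\to\infty$, so both integrals in (\ref{FK}) converge.

This limit also provides a check on the signs and factors in (\ref{main}). A soft trilinear coupling $a_t$ would replace $Y_t\mu^*b/(w+z)$ by $a_t$, and a tree-level wino or bino mass would replace $M_a(w)$ by a constant. The integrals would then diverge logarithmically, and would contribute
\[
\frac{g_3^2}{(16\pi^2)^2}\Big(8Y_t^*a_t+18g_2^2M_2+\tfrac{22}{3}g_1^2M_1\Big)
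\]
to the beta function of $M_3$. These are the known two-loop coefficients \cite{rge}.

The inequalities rest on a spectral representation. Split (\ref{kernel}) into partial fractions, with masses-squared $a\in\{0,x\}$ and $c\in\{0,y\}$, and use
\[
2k\cdot l=(k^2+a)+(l^2+c)-(w+a+c).
\]
In dimensional regularization the first two terms give tadpoles. Each depends on only one of $a,c$, so they cancel. With $n$ counting the nonzero masses, what remains is
\[
\Pi_{xy}(w)=-\frac1{2xy}\sum_{a,c}(-1)^n(w+a+c)\int_k\frac{16\pi^2}{(k^2+a)(l^2+c)} .
\]
The last integral has spectral density $\sqrt{(s-a-c)^2-4ac}\,/s$ above its threshold $(\sqrt a+\sqrt c)^2$. Therefore
\begin{equation}
\Pi_{xy}(w)=\int_0^\infty\frac{\rho_{xy}(s)\,ds}{w+s},\qquad \rho_{xy}(s)=\frac{R(s)}{2xys},
\label{spec}
\end{equation}
where, with $\sigma=s-x-y$ and $v_+=\max(v,0)$,
\begin{equation}
R(s)=s^2-(s-x)_+^2-(s-y)_+^2+\sigma\sqrt{\sigma^2-4xy}\;\theta(\sigma-2\sqrt{xy}).
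\label{R}
\end{equation}
The density is $O(s)$ at small $s$ and $O(s^{-3})$ at large $s$. No subtraction polynomial appears in (\ref{spec}), because both sides vanish as $w\to\infty$.

The density is not positive, but it changes sign only once. Take $x\ge y$. For $0<s\le x$ we have $R=s^2-(s-y)_+^2>0$. For $s>x$ we have $\sigma>-y$, and the first three terms of (\ref{R}) sum to $2xy-\sigma^2$. This is positive for $\sigma<\sqrt{2xy}$ and negative beyond. The last term enters at $\sigma=2\sqrt{xy}$. It cannot restore the sign, because $\sigma^2(\sigma^2-4xy)<(\sigma^2-2xy)^2$. Thus $\rho$ is positive below, and negative above, the point
\begin{equation}
s_0=x+y+\sqrt{2xy}.
\end{equation}

We also need three moments. Let $L=1/\ell(x,y)$ be the logarithmic mean of $x$ and $y$. Then
\begin{equation}
\int\frac{\rho\,ds}{s}=\frac1L,\qquad\int\rho\,ds=1,\qquad\int\rho\,s\,ds=\frac{x+y}2 .
\label{mom}
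\end{equation}
The first is (\ref{kernel}) at $q=0$. The second is the limit $w\Pi\to1$. For the third, integrate (\ref{R}) up to a large $\Lambda$:
\begin{align*}
3\int_0^\Lambda R\,ds&=\Lambda^3-(\Lambda-x)^3-(\Lambda-y)^3+\big[(\Lambda-x-y)^2-4xy\big]^{3/2}\\
&=3xy(x+y)+O(1/\Lambda).
\end{align*}

These facts confine the kernel between two free propagators.\footnote{The interpolation used here is a standard device in the moment problem \cite{karlin}.} The second moment in (\ref{mom}) gives
\[
\Pi_{xy}(w)-\frac1{w+s_0}=\int\frac{\rho(s)\,(s_0-s)\,ds}{(w+s)(w+s_0)}>0 .
\]
For the other side, fix $w>0$ and define
\[
P(s)=C\,\frac{(s-L)^2(s-s_0)}{s\,(w+s)},\qquad C=\frac{w}{(w+L)^2(w+s_0)}>0 .
\]
The rational function $P$ has residue 1 at $s=-w$, grows as $Cs$, and vanishes at $s=L$. Its partial fraction expansion can therefore be written, for some constant $C'$, as
\[
\frac1{w+s}=\frac1{w+L}+C'\Big(\frac1s-\frac1L\Big)-C(s-L)+P(s).
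\]
Integrating against $\rho$ and using (\ref{mom}),
\[
\Pi_{xy}(w)=\frac1{w+L}-C\Big(\frac{x+y}2-L\Big)+\int\rho\,P\,ds .
\]
The bracket is non-negative. The last integral is negative, because $\rho$ and $s-s_0$ have opposite signs. Hence, for all $w,x,y>0$,
\begin{equation}
\frac1{w+s_0}<\Pi_{xy}(w)<\frac1{w+L}.
\label{ineq}
\end{equation}

Inserting (\ref{spec}) and (\ref{ineq}) in (\ref{FK}) gives the central result. With $\kappa(s)=\int_0^\infty dw\,\chi(w)/(w+s)$,
\begin{align}
F(x,y)&=\int_0^\infty\!\rho_{xy}(s)\,\ell(s,z)\,ds, & \ell(s_0,z)&<F(x,y)<\ell(L,z),
\label{Fbound}\\
K(x)&=\int_0^\infty\!\rho_{xx}(s)\,\kappa(s)\,ds, & \kappa\big((2+\sqrt2)x\big)&<K(x)<\kappa(x).
\label{Kbound}
\end{align}
In words, the two-loop gluino function equals the one-loop wino function $\ell(u,z)$ with $|\mu|^2$ replaced by a number between $L$ and $s_0$. The upper bound in (\ref{Fbound}) is optimal for every pair of squark masses. Indeed, as $z\to0$ both $F$ and $\ell(L,z)$ equal $L^{-1}\ln(L/z)$ plus a bounded term. One can therefore neither replace $L$ by a larger function of $x$ and $y$, nor multiply the bound by a constant below 1.

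Since $F$ and $K$ are positive, no cancellation is possible in (\ref{main}). Comparison with (\ref{wino}) shows that $M_3/M_1$ and $M_3/M_2$ are real and negative. Ref.~\cite{farrar} observed that the only new phases of this theory lie in flavor-violating scalar masses. We now see that at this order they give the gauginos no relative CP-violating phase, however large they are.

The functions $F$ and $\kappa$ can also be written in closed form. Let $I(a,c,d)$ be $(16\pi^2)^2$ times the Euclidean two-loop vacuum integral with masses-squared $a,c,d$, which is known in terms of dilogarithms \cite{vac}. Take partial fractions also in the Higgs line, with $d\in\{0,z\}$. Any term that depends on at most two of $a,c,d$ cancels in $F$, and any term that depends on a single mass cancels in $\kappa$. This removes all tadpoles and poles, leaving
\begin{equation}
\begin{split}
F(x,y)&=\frac1{2xyz}\sum_{a,c,d}(-1)^n(d-a-c)\,I(a,c,d),\\
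\kappa(s)&=\frac{I(0,0,u)-I(s,0,u)-I(0,z,u)+I(s,z,u)}{sz}.
\end{split}
\end{equation}
At unit renormalization scale the subtracted integrals are $I(0,0,1)=-\frac52-\frac{\pi^2}6$, $I(0,1,1)=-5$ and $I(1,1,1)=-\frac{15}2+2\sqrt3\,{\rm Cl}_2(\frac\pi3)$, where ${\rm Cl}_2$ is Clausen's function. If all the heavy masses equal $M$, then
\begin{equation}
M^2F=\tfrac12M^2\kappa=\sqrt3\,{\rm Cl}_2(\pi/3)-\frac{\pi^2}{12}=0.935 .
\label{deg}
\end{equation}

For numerical estimates I use the approximate standard model values $h_t=0.65$, $g_2^2=0.36$ and $g_1^2=0.15$, appropriate near $10^7$ GeV \cite{buttazzo}. By (\ref{Kbound}) and (\ref{deg}), the electroweak term is then at most about 2\% of the top term for a degenerate spectrum. It becomes important if the stops are much heavier than the other squarks. From here on I keep only the top term, neglect stop flavor mixing, take $\tan\beta>1$, and let $x,y$ be the two stop masses-squared. Then
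\begin{equation}
M_3=-\frac{4g_3^2h_t^2}{(16\pi^2)^2}\,\mu^*\cot\beta\;zF(x,y).
\label{top}
\end{equation}
The one-loop mass used in \cite{farrar} is recovered, to lowest order in $v=174$ GeV, by replacing the Higgs propagator with the two vevs. It equals $-2g_3^2m_t^2\mu^*\cot\beta/(16\pi^2L)$. The two terms have the same sign, and (\ref{top}) is the larger when $zFL>8\pi^2v^2$. For degenerate scalars this happens above 1.6 TeV.

The gluino mass grows with $\mu$, but $\mu$ cannot be too large without breaking color \cite{ccb}. Give the neutral Higgs fields magnitudes $h_u,h_d$, and the two stops a common magnitude $t$ with aligned colors. The $D$ terms vanish if $h_u^2=h_d^2+t^2$. For the most dangerous choice of phases,
\[
V=z(h_d\sin\beta-h_u\cos\beta)^2+t^2\big[x+y-2Y_t|\mu|h_d+Y_t^2(t^2+2h_u^2)\big].
\]
By a stable vacuum I mean the global minimum of the tree-level potential. Up to weak-scale corrections this requires $V\ge0$. Along any ray, $V/t^2$ is a quadratic in the overall scale of the fields, so its discriminant must not be positive. The rays $h_d=h_u\cot\beta$ and $h_d=t$ give, respectively,
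\begin{equation}
u\cot^2\beta\le(3-\cot^2\beta)(x+y),\qquad u\le5(x+y+z).
\label{stab}
\end{equation}
The first condition is known from high-scale supersymmetry \cite{bgss}. In the second I used $(\sin\beta-\sqrt2\cos\beta)^2\le1$.

Now let $M^2=\max(x,y,z)$, choose units with $M=1$, and take $x\ge y$. To bound (\ref{top}) we must bound $\sqrt{x+y}\,zF$. By (\ref{pos}) it suffices to do so at $z=1$. If $x\le8y$, then (\ref{Fbound}) gives $F<\ell(L,1)\le L^{-1/2}$. The ratio $(x+y)/L$ increases with $x/y$, so
\[
\sqrt{x+y}\,F<\big(\tfrac97\ln8\big)^{1/2}<1.64 .
\]
If $x>8y$, use $F(x,y)<F(x,0)$ and (\ref{yzero}). For $s=e^{-2\tau}$ one has $\sqrt s\,\ell(s,1)=\tau/\sinh\tau$, which increases with $s$ on $(0,1]$. Hence $\sqrt x\,\ell(\xi x,1)\le\ell(\xi,1)$, and
\[
\sqrt{x+y}\,F<\sqrt{\tfrac98}\int_0^1d\xi\,\ell(\xi,1)=\sqrt{\tfrac98}\;\frac{\pi^2}6=1.745 .
\]
Little has been lost, since $\pi^2/6$ is reached at $x=1$, $y\to0$. Combining the larger of the two constants with (\ref{top}) and the first condition in (\ref{stab}), every stable vacuum obeys
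\begin{equation}
|M_3|<\sqrt{\tfrac32}\,\pi^2\,\frac{g_3^2h_t^2}{(16\pi^2)^2}\,M<12.1\,\frac{g_3^2h_t^2}{(16\pi^2)^2}\,M .
\label{max}
\end{equation}

To compare with experiment, $M_3$ must be run down from $M$. With six quarks and a gluino, the one-loop running and pole correction are \cite{martin3}
\[
m_{\tilde g}=Z|M_3|,\qquad
Z=\Big(1+\frac{3\alpha_s(m_{\tilde g})}\pi\Big)\Big[\frac{\alpha_s(m_{\tilde g})}{\alpha_s(M)}\Big]^{9/5},
\]
where $\alpha_s^{-1}(M)=\alpha_s^{-1}(m_{\tilde g})+(5/2\pi)\ln(M/m_{\tilde g})$. Take $m_{\tilde g}=2$ TeV, $\alpha_s(m_{\tilde g})=0.083$ and $M=6\times10^6$ GeV. Then $g_3^2=0.68$, $Z=2.3$ and $Zg_3^2h_t^2=0.67$. This product depends only weakly on the matching scale, rising to about 0.8 at 2 TeV.

The ordering of the gauginos determines whether the lightest $R$-hadron can decay. From (\ref{wino}), (\ref{Fbound}) and (\ref{top}), for $a=1,2$,
\begin{equation}
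\frac{\ell(s_0,z)}{\ell(u,z)}\;<\;\frac{8\pi^2g_a^2}{g_3^2Y_t^2}\,\Big|\frac{M_3}{M_a}\Big|\;<\;\frac{\ell(L,z)}{\ell(u,z)} .
\label{ratio}
\end{equation}
If $u\le L$ the right side is at most 1, and $m_{\tilde g}/|M_1|\lesssim0.06/\sin^2\beta$ for any $m_A$. If $x=y=z$, stability alone gives $u\le15z$. The right side is then at most $14/\ln15=5.2$, so $m_{\tilde g}/|M_1|\lesssim0.6$. In both cases the gluino is the lightest gaugino even though the $b$ term dominates, which is the situation left open in \cite{fm}. The decay to a neutralino, on which the lifetime estimates of \cite{farrar} were based, is then closed. The lightest $R$-hadron can decay only to a lighter state such as a gravitino, or through $R$-parity violation.

ATLAS sets a lower limit of 2000 GeV on the mass of long-lived gluino $R$-hadrons \cite{atlas}. With the couplings above, (\ref{max}) reads $m_{\tilde g}\lesssim3.2\times10^{-4}M$. A gluino above the ATLAS limit therefore requires
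\begin{equation}
M\gtrsim6\times10^6\ {\rm GeV}.
\label{limit}
\end{equation}
The inequalities (\ref{Fbound}), (\ref{Kbound}), (\ref{max}) and (\ref{ratio}) are exact statements about the terms computed. The number in (\ref{limit}) is a leading-order one. It is subject to higher-order corrections, which grow if the heavy masses are widely split, and it would be weakened if a metastable vacuum were allowed.

Such a gluino does occur in this theory. If all the heavy masses equal $M$, then (\ref{deg}) and (\ref{top}) give $m_{\tilde g}\approx10^{-4}M\cot\beta$. For $\tan\beta=2$ and $M=4\times10^7$ GeV, the gluino, bino and wino masses are about 2, 30 and 70 TeV, and (\ref{stab}) is satisfied. High-scale supersymmetry can reproduce the observed Higgs mass with scalars this heavy if $\tan\beta$ is small \cite{bgss}. I have not repeated that calculation for the present spectrum, nor studied the relic $R$-hadrons.\footnote{In supergravity, anomaly mediation \cite{amsb} generically adds a gluino mass of magnitude $3g_3^2m_{3/2}/16\pi^2$. For a degenerate spectrum this is smaller than (\ref{top}) if $m_{3/2}\lesssim3\times10^{-3}|\mu|\cot\beta$. Otherwise (\ref{main}) is a threshold correction to be added to it.}

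In conclusion, the gluino mass of the MSSM without dimension-3 SUSY breaking is given for heavy scalars by (\ref{main}), which contains the complete two-loop term and the complete three-loop pure gauge term. For any squark spectrum it has the opposite sign to the wino mass and is confined by (\ref{Fbound}) and (\ref{Kbound}). The exclusion of light gluinos does not dispose of the proposal of \cite{farrar}. In a stable vacuum it moves the heaviest stop or Higgs boson above several thousand TeV. For a degenerate heavy spectrum the gluino is then the lightest MSSM superpartner, with the bino and wino about an order of magnitude or more above it.

\end{document}
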